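\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CSp}{\mathrm{CatSp}^{\mathrm{adj}}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fB}{\mathfrak{B}}
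\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\da}{\downarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Mod}{Mod}

\title[Natural operations and unicity for higher categories with duals]
{Natural operations and unicity for symmetric monoidal\\ higher categories with duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the natural operations on symmetric monoidal
$(\infty,n)$-categories with duals and adjoints, together with all lax
transformations between them: those that are functorial in morphisms of
dimension at most $k$ form the free such $(\infty,n-k)$-category on one
object. We apply this to prove that for finite $n$ the theory of these
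categories has a contractible space of autoequivalences, and to compute the
autoequivalences and the Picard space of categorical spectra with adjoints.
The proofs do not use the cobordism hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Once a symmetric monoidal higher category has duals and adjoints, it acquires
operations that were not part of its definition: one can dualize objects, pass
to mates of morphisms, form dimensions and traces, and so on. On individual
cells these are easy to describe. What takes work is to make them functorial,
and this is usually where lax transformations enter. Passing to adjoints, for
example, is made functorial by the mate correspondence of \cite{HHLN,AGH},
while the functoriality of traces is obtained in \cite{HSS} by means of lax
arrows. Such constructions have been carried out one at a time. They leave open
which operations exist altogether, on how many levels of morphisms they act,
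and whether the coherence data involved are unique.

In this paper we answer these questions in every categorical dimension, and
then use the answer to determine the symmetries of the theory itself.

Let us call a symmetric monoidal $(\infty,n)$-category \emph{rigid} if its
objects have duals and its $k$-morphisms have both adjoints for $0<k<n$. We
allow $1\le n\le\omega$, and write $\Rig_n$ for the $\infty$-category of these.
We let $\fB_n\in\Rig_n$ be free on one object, and put
\[ H_n:=\Aut(\fB_n). \]
By convention $\fB_0$ is the groupoid of finite sets. The cobordism hypothesis,
of which Lurie has sketched a proof, identifies $\fB_n$ with the framed bordism
category \cite[Theorem 2.4.6]{Lur}, and Lurie has also announced that then
$H_n\simeq\PL(n)$ for $n\neq4$ \cite[Remark 2.4.30]{Lur}. Our theorems are
independent of these two statements. The geometric interpretations that we give
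along the way are conditional on them.

\subsubsection*{Natural operations}
For $D\in\Rig_n$, let $\iota_kD$ be its \emph{$k$-core}, obtained by discarding
the non-invertible morphisms above dimension $k$. An operation that is
functorial up to dimension $k$ is a functor $\iota_kD\to D$ that is natural in
$D$. A lax transformation between two such operations is a natural functor
$[1]\boxtimes\iota_kD\to D$, where $\boxtimes$ is the Gray tensor product, and
similarly for higher transformations. Our first main result describes all of
these at once.

\begin{thmA}[see \ref{thm:operations}]\label{thmA}
Let $0\le k\le n\le\omega$ and let $K$ be an $(\infty,n-k)$-category. The space
of functors
\[ K\boxtimes\iota_kD\to D \]
that are natural in $D\in\Rig_n$ is equivalent to $\Map(K,\fB_{n-k})$,
naturally in $K$.
\end{thmA}

Here $\omega-k$ means $\omega$, also for $k=\omega$. In geometric terms, every
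natural operation is dimensional reduction along an $(n-k)$-framed bordism, and
this bordism is unique up to a contractible choice. For $k=0$ the theorem is
the Yoneda lemma. Its content is that each further level of functoriality costs
exactly one dimension of the framing, and involves no other data. For $k=n$
finite it says that the only natural endofunctors of $D$ are the tensor powers,
and that their only natural automorphisms are the permutations.

In particular, $H_{n-k}$ acts on the $(\infty,k)$-category $\iota_kD$, and is
the full group of its natural symmetries. An action of $O(n-k)$ on $\iota_kD$
is predicted in \cite[Conjecture 3.11]{Mul}. Assuming the cobordism hypothesis,
Stewart constructs an action of this group on the \emph{space} of $k$-morphisms
of $D$ \cite[Corollary 3.28]{Ste}. Like his, our construction of operations
uses the lax arrow categories of Johnson-Freyd and Scheimbauer \cite{JFS}. The
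main work lies in showing that there are no others.

\subsubsection*{Unicity}
By theorems of To\"en \cite{Toe} and Barwick--Schommer-Pries \cite{BSP}, the
autoequivalences of the $\infty$-category of $(\infty,n)$-categories form the
group $(\ZZ/2)^n$ of opposites. In the presence of adjoints, taking mates
should connect these opposites: Lurie predicts an action of $O(n)$ on
$(\infty,n)$-categories with adjoints \cite[Remark 4.4.10]{Lur}, on which the
theory of higher dagger categories with duals in \cite{Dagger} is based. It is
conjectured that the induced action on $\Rig_n$ is canonically trivial
\cite[Conjecture 3.11]{Mul}. We prove that $\Rig_n$ has no symmetries at all.

\begin{thmA}[see \ref{thm:unicity}]\label{thmB}
For $1\le n<\omega$, the space of autoequivalences of $\Rig_n$ is contractible.
\end{thmA}

Thus \emph{every} group action on $\Rig_n$ has a unique trivialization, however
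the action was constructed, and any two comparisons between two models of
$\Rig_n$ agree in a unique way.

\subsubsection*{The stable theory}
In infinite dimension the answer changes. Let $\CSp$ be the $\infty$-category
of categorical spectra with all adjoints, that is, of sequences of rigid
$(\infty,\omega)$-categories each of which is the category of endomorphisms of
the unit in the next. Masuda has constructed a tensor product on $\CSp$
\cite[Theorem D]{Mas}.

\begin{thmA}[see \ref{thm:unicity}, \ref{thm:stable} and \ref{cor:pic}]\label{thmC}
There are equivalences of spaces
\[ \Aut(\Rig_\omega)\simeq BH_\omega,\qquad
   \Aut(\CSp)\simeq\Pic(\CSp)\simeq\ZZ\times BH_\omega, \]
where $\ZZ$ is generated by the shift.
\end{thmA}

Granting the two statements of Lurie above, the last space is $\ZZ\times B\PL$.
So categorical spectra with adjoints are twisted by stable piecewise linear
bundles, just as ordinary spectra are twisted by stable spherical fibrations.

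\medskip

The proofs go by induction on the dimension, and rest on three steps:
\begin{enumerate}
\item We freely adjoin to $D$ a morphism $\one\to x$ for each object $x$, and
show that $D$ can be recovered from the endomorphisms of the unit in the
resulting category, which have one dimension less.
\item This reduces Theorem \ref{thmA} to the case $k=1$, which we settle by
computing a limit over the twisted arrow category of $\Delta$.
\item We show that every autoequivalence preserves the free object and the free
morphism, so that it commutes with the construction in the first step.
\end{enumerate}
The first step draws on two earlier ideas. One is Masuda's description of lax
cofibres as lax fibres \cite[Theorem C]{Mas}, a categorical counterpart of the
treatment of singularities in \cite[\S4.3]{Lur}; we give a direct proof of the
form we need. The other is Lurie's unfolding of symmetric monoidal categories
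\cite[\S3.3]{Lur}, recently developed by Haugseng and Nikolaus \cite{HN}. The
plan of the third step, to recognize generators by categorical properties, is
that of \cite{Toe,BSP}, though the properties have to be different.

\subsubsection*{Notation and conventions}
\begin{itemize}
\item From now on \emph{$n$-category} means $(\infty,n)$-category. We write
$\Cat_n$ for the $\infty$-category of these, with $\Cat_0=\Spc$ and
$\Cat_\omega=\lim_n\Cat_n$ along the core functors.
\item We write $C^\simeq$ for $\iota_0C$ and $C(x,y)$ for mapping categories.
The walking $k$-morphism is $C_k$.
\item If $D$ is symmetric monoidal, then $\Omega D=D(\one,\one)$, and $BD$ is
the delooping of $D$. Fibres of symmetric monoidal functors are taken over the
unit unless we say otherwise.
\item A map in $\Delta$ is \emph{active} if it preserves the endpoints and
\emph{inert} if it is the inclusion of a subinterval.
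\end{itemize}

\section{Rigid categories and lax transformations}

This section collects our tools. We recall the basic properties of rigid
categories in \S\ref{sec:rigid} and those of lax arrows in \S\ref{sec:lax}. In
\S\ref{sec:free} we derive from the universal property of $\fB_n$ the few facts
about it that we need.

\subsection{Rigid categories}\label{sec:rigid}

\begin{notation}
We put $\Rig_0:=\mathrm{CMon}(\Spc)$, with no condition on duals. For
$0\le n\le\omega$ the $\infty$-category $\Rig_n$ is presentable and
semiadditive. The forgetful functor to $\Cat_n$ is conservative and has a left
adjoint $F_n$. We write $\pt$ for the generator of $\fB_n=F_n(*)$.
\end{notation}

\begin{observation}\label{obs:basic}
We will use the following standard facts.
\begin{enumerate}
\item Every symmetric monoidal $\omega$-category $M$ has a largest rigid
sub-$n$-category \cite[\S2.3]{Lur}. Hence the space of symmetric monoidal
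functors $\fB_n\to M$ is a union of components of $M^\simeq$.
\item For $n\ge1$ the functor $B\colon\Rig_{n-1}\to\Rig_n$ is fully faithful,
with right adjoint $\Omega$ \cite[\S6.3]{GH}. Its image consists of the
\emph{connected} objects, meaning those with connected core.
\item Since $\Rig_n$ is semiadditive, natural transformations between
product-preserving functors $\Rig_n\to\mathrm{CMon}(\Cat_\omega)$ are the same
as natural transformations of the underlying functors to $\Cat_\omega$
\cite[Corollary 2.5]{GGN}. In particular, natural operations are automatically
symmetric monoidal.
\end{enumerate}
\end{observation}

\begin{observation}\label{obs:surj}
A functor is \emph{$k$-surjective} if it admits lifts against
$\partial C_i\to C_i$ for $i\le k$. These functors form the left class of a
factorization system, whose right class consists of the functors right
orthogonal to $\partial C_i\to C_i$ for $i>k$ \cite[Theorem 5.3.7]{Soergel}.
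For $k=1$ these are the locally fully faithful functors. This factorization
system lifts to $\Rig_n$. Indeed, it is compatible with products, and the middle
term of a factorization inherits duals and adjoints of $1$-morphisms from the
source, and adjoints of higher morphisms from the target. It follows that
freely attaching cells of dimension at least $2$ in $\Rig_n$ gives a
$1$-surjective functor.
\end{observation}

\begin{ex}\label{ex:span}
The $n$-category of iterated spans in a category with finite limits is rigid
under the product \cite{Hau}. Objects are self-dual by way of the diagonal, and
adjoints are reversed spans. The same holds for cospans in a category with
finite colimits. For spans of sets, any two parallel cells below the top
dimension are connected by the empty span.
\end{ex}

\subsection{Lax arrows}\label{sec:lax}

We use the Gray tensor product $\boxtimes$ on $\Cat_\omega$ \cite{Cam,Lou},
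ordered so that collapsing the ends of $X\boxtimes[1]$ gives the suspension of
$X$.

\begin{notation}
We write $C\mapsto C^\da_p$ for the right adjoint of $-\boxtimes[p]$, and
$C\mapsto C^K$ for the right adjoint of $K\boxtimes-$. We abbreviate $C^\da_1$
to $C^\da$, and denote its source and target functors by
$\partial_0,\partial_1$. In a pullback $X\times_CC^\da\times_CY$, the left
factor is attached along $\partial_0$ and the right one along $\partial_1$.

The objects of $C^\da$ are the $1$-morphisms of $C$. A morphism from
$f\colon x\to y$ to $g\colon x'\to y'$ is a square with sides
$a\colon x\to x'$ and $b\colon y\to y'$, filled by a $2$-morphism
$bf\Rightarrow ga$. We call it \emph{strong} if this $2$-morphism is
invertible. This convention is called lax in \cite{JFS} and oplax in
\cite{AGH}.
\end{notation}

Both constructions preserve limits, and hence symmetric monoidal structures. We
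need the following known properties.
\begin{enumerate}
\item[(L1)] The simplicial object $C^\da_\bullet$ is a category object, whose
composition we call \emph{vertical}. Restricting its vertices along
$C^\simeq\to C$ gives $C$ itself, viewed as a Segal object. In particular the
fibre of $C^\da\to C\times C$ at $(x,y)$ is $C(x,y)$.
\item[(L2)] For $f$ and $g$ as above there is a natural equivalence
\[ C^\da(f,g)\simeq C(y,y')\times_{C(x,y')}C(x,y')^\da\times_{C(x,y')}C(x,x'), \]
and squares compose by pasting. In particular
$\Omega((BD)^\da)\simeq D^\da$, with $\partial_0$ and $\partial_1$ exchanged.
\item[(L3)] We have $(C^K)^\simeq\simeq\Map(K,C)$, and by associativity
$(C^\da_\bullet)^K\simeq(C^K)^\da_\bullet$. Hence
$\Omega(D^K)\simeq(\Omega D)^K$.
\item[(L4)] If $D\in\Rig_n$ and $K$ is an $l$-category with $l\le n$, then
$\iota_{n-l}(D^K)\in\Rig_{n-l}$. Likewise $\iota_{n-1}(D^\da_p)\in\Rig_{n-1}$.
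In any symmetric monoidal $2$-category $M$, a morphism between dualizable
objects that has a left adjoint is a dualizable object of $M^\da$.
\item[(L5)] For a functor $\phi\colon G\to C$ from a $1$-category and $y\in C$,
the projection $G\times_CC^\da\times_C\{y\}\to G$ is a cartesian fibration. Its
cartesian morphisms are the strong squares, and it straightens to
$C(\phi(-),y)$, naturally in all the data.
\item[(L6)] If $C$ is a $2$-category, a strong square whose sides $a,b$ have
left adjoints has a left adjoint in $C^\da$.
\end{enumerate}
Here (L1) and (L2) restate the pushout formulas for Gray cylinders in
\cite[\S4.3]{Lou} and \cite[Chapter 2]{Mas}. For (L4) see \cite[\S7]{JFS},
\cite[Theorem 3.26]{Ste} and \cite[Theorem D]{Mas}; the case of general $K$
follows from that of cells by taking limits. Property (L5) is the fibrational
form of the Yoneda lemma \cite[Chapter 6]{Lou}, and (L6) is the oplax form of
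\cite[Theorem B]{AGH}.

\subsection{The free rigid category on an object}\label{sec:free}

For $n\ge2$, the adjoints of the evaluation and coevaluation of an object are
obtained from its coevaluation and evaluation by inserting the \emph{Serre
automorphism} $\theta$ or its inverse \cite[\S4.2]{Lur}. This automorphism
commutes with all automorphisms of the object. For $n=1$ we put $\theta=\id$.
We regard $F_n(S^1)$ as free on $\pt$ and an automorphism $\tau$ of it.

\begin{lemma}\label{lem:diagrams}
Let $n\ge1$.
\begin{enumerate}
\item The commutative monoid $\pi_0\fB_n^\simeq$ is free on $\pt$ and
$\pt^\vee$. Thus $\pi_0\End(\fB_n)$ is the semiring $\mathbb{N}[\ZZ/2]$.
\item Every $1$-morphism of $\fB_n$ is the value of a compact oriented
$1$-manifold whose components are labelled by powers of $\theta$. The same
holds for $F_n(S^1)$, with labels $\theta^i\tau^j$.
\end{enumerate}
\end{lemma}
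\begin{proof}
Let $G$ be the free rigid $1$-category on an object with an automorphism
$\theta$, and factor $G\to\fB_n$ as a $1$-surjective functor $G\to M$ followed
by a locally fully faithful one. The description of the adjoints above shows
that $M$ is rigid, so $M\to\fB_n$ has a section. Hence all objects and
$1$-morphisms of $\fB_n$ come from $G$, where they have the stated form by
\cite{KL}. The same argument applies to $F_n(S^1)$. Finally, the functors to
cospans of finite sets and to the discrete group $\ZZ$ that send $\pt$ to a
point and to $1$ record the total and the signed number of factors of an
object.
\end{proof}

We call the factors $\pt,\pt^\vee$ of an object its \emph{points}. Note that
the functor to cospans sends a labelled $1$-manifold to its set of components.

\begin{lemma}\label{lem:unit}
The unit is the only invertible object of $\fB_n$, and its component in
$\fB_n^\simeq$ is contractible. Hence $*\to\fB_n$ and $*\to B\fB_n$ are
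monomorphisms.
\end{lemma}
\begin{proof}
The case $n=0$ is clear, and the first claim follows by counting points. Let
$\Lambda$ be the rigid $\omega$-category of iterated cospans in the poset
$\{0<1\}$, and let $e\colon\{0\}\to\Lambda$ be the unit. All spaces of cells of
$\Lambda$ are discrete. If a composite or a tensor product of cells of
$\Lambda$ lies in $\{0\}$, then so do its factors. The statement about
composites says that $e$ is a discrete Conduch\'e functor, so the pullback
functor $e^*\colon(\Cat_\omega)_{/\Lambda}\to\Cat_\omega$ preserves colimits
\cite[\S4.2.2]{Lou} and has a right adjoint $e_*$. The statement about tensor
products says that $e^*$ is symmetric monoidal for the convolution product on
the slice. The adjunction therefore lifts to commutative algebras, which in the
slice are the symmetric monoidal $\omega$-categories over $\Lambda$.

Map $\fB_n$ to $\Lambda$ by $\pt\mapsto1$ and put $U=e^*\fB_n$. We have two
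symmetric monoidal functors $\fB_n\to e_*U$, adjoint to the identity of $U$ and
to its trivial endomorphism. The space of objects of $e_*U$ over $1$ is
$\Map(\emptyset,U)\simeq*$, so the two functors agree on $\pt$. They are
therefore homotopic by \ref{obs:basic}(1), and the homotopy lies over $\Lambda$
by discreteness. Thus $U\simeq*$, and $U$ contains the component of the unit.
\end{proof}

\section{Cones}

Here we study the effect of freely adjoining morphisms out of the unit. We
obtain a normal form for morphisms in \S\ref{sec:adjoin}, and use it in
\S\ref{sec:reconstruct} to recover a rigid category from data of lower
dimension. Throughout, $n\ge1$.

\subsection{Adjoining morphisms out of the unit}\label{sec:adjoin}

\begin{construction}\label{con:cone}
Let $D\in\Rig_n$ and let $S\to D^\simeq$ be a map of spaces. We write $D^+$ for
the rigid $n$-category obtained from $D$ by freely adjoining a family of
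morphisms $i_x\colon\one\to x$ for $x\in S$. Put $A=F_{n-1}(S)$ and let
$\phi\colon A\to D$ be the induced functor. The cofibre of $D\to D^+$ is free on
a family of endomorphisms of the unit, so we have a cofibre sequence
\[ D\to D^+\xrightarrow{q}BA. \]
By (L4) the morphisms $i_x$ extend to a symmetric monoidal functor
$i\colon A\to(D^+)^\da$, with $\partial_0i$ trivial and $\partial_1i=\phi$. The
composite $qi\colon A\to\Omega BA=A$ is the identity, since it is so on
generators. Applying $(-)^K$, we obtain for each object $a\in A^K$ a morphism
$i_a\colon\one\to\phi(a)$ of $(D^+)^K$ that lies over $a$.
\end{construction}

We will compare $D^+$ with the lax fibre
\[ N:=\{\one\}\times_{BD}(BD)^\da\times_{BD}BA. \]
The fibre of $N\to BA$ is $D$. By (L2) and (L3), for $X,Y\in D^K$ we have
\begin{equation}\label{eq:homN}
N^K(X,Y)\simeq A^K\times_{D^K}(D^K)^\da\times_{D^K}\{Y\},
\end{equation}
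where $A^K$ maps to $D^K$ by $\phi(-)\otimes X$. Thus a morphism $X\to Y$ is a
pair $(a,\,u\colon\phi(a)\otimes X\to Y)$, and it is a strong square exactly if
$u$ is invertible. By \eqref{eq:homN} and (L4), $N$ is a rigid $n$-category.

\begin{lemma}\label{lem:retract}
There are symmetric monoidal functors $s\colon D^+\to N$ and $r\colon N\to D^+$
over $BA$, with $rs\simeq\id$, such that $s$ restricts to the inclusion of the
fibre on $D$, and $s(i_a)\simeq(a,\id)$ for all $K$ and $a\in A^K$.
\end{lemma}
\begin{proof}
Taking $X=\one$ in \eqref{eq:homN}, we see that functors from $K$ to
$\{\one\}\times_NN^\da\times_ND$ are the same as functors to $A\times_DD^\da$.
This is natural in $K$ and compatible with products, so it gives a symmetric
monoidal equivalence
\[ \{\one\}\times_NN^\da\times_ND\simeq A\times_DD^\da. \]
Let $s$ extend $D\to N$ by $i_x\mapsto(x,\id)$; it lies over $BA$ by
construction. Under the equivalence above, $si$ agrees with the functor
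$a\mapsto(a,\id_{\phi(a)})$ on generators, and so on all of $A$. This gives the
formula for $s(i_a)$.

By (L2) we may regard $i$ as a functor $A\to\Omega((BD^+)^\da)$. Its adjoint is
a symmetric monoidal functor $t\colon BA\to(BD^+)^\da$ with
$\partial_0t=B\phi$ and $\partial_1t$ trivial. Vertical composition with $t$
defines
\[ r\colon N\to\{\one\}\times_{BD^+}(BD^+)^\da\times_{BD^+}\{\one\}\simeq D^+. \]
On the fibre $D$ we are composing with an identity, so $r$ restricts to the
given functor $D\to D^+$. Pasting the square $(x,\id)$ with $t(x)$ gives $i_x$,
naturally in $x\in S$. Hence $rs\simeq\id$ by the universal property of $D^+$.
Finally, since $q$ is trivial on $D$, the composite $qr$ is the projection
$N\to BA$ followed by the functor $BA\to\Omega B(BA)=BA$ induced by $t$. The
latter is the identity on generators, so $r$ lies over $BA$.
\end{proof}

\begin{propn}\label{propn:normal}
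For every $K$, all $X,Y\in D^K$ and $a\in A^K$, the functor
\[ D^K(\phi(a)\otimes X,Y)\to(D^+)^K(X,Y)\times_{A^K}\{a\},\qquad
   u\mapsto u\circ(i_a\otimes X), \]
is an equivalence. Moreover, $D$ is the fibre of $q$.
\end{propn}
\begin{proof}
Call this functor $c$, and consider the functors induced by $s$ and $r$ on the
fibres over $a$. The composite $sc$ is precomposition with the strong square
$(a,\id)$, which is an equivalence by \eqref{eq:homN} and (L1). Since $rs$ is
also an equivalence, so is $c$ by the two-out-of-six property. The same
argument applies to the functor from $D$ to the fibre of $q$.
\end{proof}

\begin{cor}\label{cor:mono}
If $S$ is a finite set, then $D\to D^+$ is a monomorphism, and an equivalence
on cores.
\end{cor}
\begin{proof}
It is a base change of $*\to BA=(B\fB_{n-1})^{\times S}$, so
Lemma \ref{lem:unit} applies.
\end{proof}

\subsection{Reconstruction from endomorphisms of the unit}\label{sec:reconstruct}

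In this subsection $2\le k<\omega$.

\begin{defn}\label{defn:cone}
A \emph{$k$-cone} consists of a sequence $E\to E'\to C$ in $\Rig_k$ with a
nullhomotopy of the composite, together with a union of components $T$ of the
space of pairs
\[ (Y\in E^\simeq,\ i\colon\one\to Y\text{ in }E') \]
such that the induced map $T\to(\Omega C)^\simeq$ is an equivalence. A morphism
of $k$-cones is a morphism of sequences that preserves these subspaces.

Given a $k$-cone, put $G=F_1(T)$. The pairs in $T$ extend to symmetric monoidal
functors $\phi\colon G\to E$ and, by (L4), $i\colon G\to(E')^\da$. Vertical
composition with $i$ gives a symmetric monoidal functor
\[ c\colon G\times_EE^\da\times_E\{\one\}\to G\times_{\Omega C}\Omega E' \]
over $G$, which is natural in the $k$-cone. We call the $k$-cone \emph{exact}
if $c$ is an equivalence.
\end{defn}

\begin{propn}\label{propn:exact}
In the situation of \ref{con:cone}, let $k\le n$ and let $K$ be an
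$(n-k)$-category. Then
\[ \iota_k(D^K)\to\iota_k((D^+)^K)\to\iota_k((BA)^K), \]
with the components of the pairs $(\phi(a),i_a)$ for $a\in A^K$, is an exact
$k$-cone.
\end{propn}
\begin{proof}
The three terms are rigid by (L4). By Proposition \ref{propn:normal}, the space
of all pairs $(Y,i)$ is the space of triples $(Y,a,u\colon\phi(a)\to Y)$. Our
subspace $T$ is the locus where $u$ is invertible, so it projects by an
equivalence to $(A^K)^\simeq$.

We show that $c$ is an equivalence before passing to cores; applying
$\iota_{k-1}$ then gives the claim. As in Proposition \ref{propn:normal}, it
suffices to show that
\[ sc\colon G\times_{D^K}(D^K)^\da\times_{D^K}\{\one\}\to
   G\times_{A^K}\Omega(N^K) \]
is an equivalence. Both sides are cartesian fibrations over $G$, by (L5) and
\eqref{eq:homN}, and we have seen that $sc$ is an equivalence on fibres. It
remains to check that it preserves cartesian morphisms.

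Let $N_2$ be the lax fibre of $\iota_2((BA)^K)\to\iota_2((BD)^K)$. It has the
same $1$-core as $N^K$, but only those $2$-morphisms whose filling $3$-morphism
is invertible. Under \eqref{eq:homN}, the morphisms of $\Omega N_2$ are
therefore strong squares. Since $k\ge2$, every $a\in A^K$ is dualizable, so by
(L6) the strong square $s(i_a)$ has a left adjoint in $N_2$. By (L4) it is a
dualizable object of $N_2^\da$. It follows that $si\colon G\to(N^K)^\da$
factors through $N_2^\da$.

Now let $v\colon b\to b'$ be a morphism in $G$. The image under $sc$ of a
cartesian morphism over $v$ with target $u\colon\phi(b')\to\one$ is the
$2$-morphism filling the square $si(v)$, whiskered by $u$. This lies in $N_2$,
and so is cartesian.
\end{proof}

Call a morphism $M\to A$ in $\Rig_{k-1}$ \emph{fibred} if its base change to
$F_1(A^\simeq)$ is a cartesian fibration whose cartesian morphisms are closed
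under tensor products. A \emph{map of fibred morphisms} is a commutative square
that preserves these cartesian morphisms. By (L5), an exact $k$-cone has a
fibred morphism $\Omega E'\to\Omega C$, depending functorially on the $k$-cone.

\begin{propn}\label{propn:reconstruct}
There is a functor $R$ from fibred morphisms to symmetric monoidal
$k$-categories, and a fully faithful functor
\[ R(\Omega E'\to\Omega C)\to E \]
that is natural in the exact $k$-cone. It is an equivalence if
$T\to E^\simeq$ is surjective on components.
\end{propn}
\begin{proof}
Put $V=\Cat_{k-1}$. A fibred morphism $M\to A$ straightens to a lax symmetric
monoidal functor $W\colon G^{\op}\to V$, where $G=F_1(A^\simeq)$. This is a
commutative algebra in $\Fun(G^{\op},V)$ under Day convolution. We let
$R(M\to A)$ be the full $V$-enriched subcategory of $\Mod_W$ spanned by the
free modules on representable presheaves.

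For an exact $k$-cone, (L5) identifies $W$ with $E(\phi(-),\one)$. This
identification is natural and compatible with products, so it respects the
algebra structures. Let $E_0\subseteq E$ be the full subcategory on the image
of $\phi$, and consider the symmetric monoidal adjunction
\[ \phi_!\colon\Fun(G^{\op},V)\rightleftarrows\Fun_V(E_0^{\op},V)\colon\phi^*, \]
for which $\phi^*(\one)=W$. The functor $\phi^*$ is conservative and preserves
colimits and $V$-tensors. The projection formula holds for representables on
$G$, because they are dualizable, and therefore in general. By
\cite[Proposition 5.29]{MNN}, these conditions imply that $\phi_!$ induces a
symmetric monoidal equivalence $\Mod_W\simeq\Fun_V(E_0^{\op},V)$. It is
$V$-linear and takes free modules on representables to representables. The
enriched Yoneda embedding, which is natural and symmetric monoidal \cite{RZ},
now identifies $R(\Omega E'\to\Omega C)$ with $E_0$.
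\end{proof}

\begin{notation}\label{not:psi}
Applying Construction \ref{con:cone} with $S=D^\simeq$ gives a functor
\[ \Psi\colon\Rig_n\to\Fun([1],\Rig_{n-1}),\qquad
   \Psi(D)=(\Omega D^+\to A). \]
\end{notation}

\begin{cor}\label{cor:reconstruct}
For $k\le n$ and an $(n-k)$-category $K$, there is a fully faithful functor
$R(\iota_{k-1}(\Psi(D)^K))\to\iota_k(D^K)$, natural in $D\in\Rig_n$. For $K=*$
it is an equivalence $R(\iota_{k-1}\Psi(D))\simeq\iota_kD$. \qed
\end{cor}

\section{Natural operations}

In this section we prove Theorem \ref{thmA}. We construct the operations in
\S\ref{sec:reduction}, treat the case $k=1$ in \S\ref{sec:onecore}, and carry
out the induction in \S\ref{sec:induction}.

\subsection{Dimensional reduction}\label{sec:reduction}

\begin{defn}
For $k\le n$ and an $(n-k)$-category $K$, let $\Op^n_k(K)$ be the space of
functors $\iota_kD\to\iota_k(D^K)$ that are natural in $D\in\Rig_n$. By
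adjunction this is the space in Theorem \ref{thmA}. The Yoneda lemma gives
$\Op^n_0(K)\simeq\Map(K,\fB_n)$.
\end{defn}

\begin{construction}\label{con:sigma}
Let $1\le k<\omega$. Restriction to connected objects gives a map
\[ \rho\colon\Op^n_k(K)\to\Op^{n-1}_{k-1}(K),\qquad
   (\rho\alpha)_A=\Omega\alpha_{BA}. \]
By naturality for the counit $B\Omega D\to D$, we have
$\Omega\alpha_D\simeq(\rho\alpha)_{\Omega D}$ for all $D$.

Conversely, given $\beta\in\Op^{n-1}_{k-1}(K)$, we may by (L4) apply it to
$\iota_{n-1}(D^\da_\bullet)$. Using (L3), this gives a map of category objects
\[ \iota_{k-1}(D^\da_\bullet)\to\iota_{k-1}((D^K)^\da_\bullet). \]
Restricting the vertices to the cores, we get by (L1) a functor
$\iota_kD\to\iota_k(D^K)$. This defines
$\sigma\colon\Op^{n-1}_{k-1}(K)\to\Op^n_k(K)$. Naturality of $\beta$ for the
inclusion of the fibre $A\to(BA)^\da$ shows that $\rho\sigma\simeq\id$.
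\end{construction}

For $k=1$ and $a\colon K\to\fB_{n-1}$, we write the functor $\sigma(a)$ as
$x\mapsto x_a$ and $f\mapsto f_a$. Thus $f_a$ is the composite of $a$ with the
functor $\fB_{n-1}\to D^\da$ that classifies $f$. This agrees with the notation
$i_a$ of \ref{con:cone}.

\subsection{Operations on 1-cores}\label{sec:onecore}

Let $X^p=F_n([p])$. This cosimplicial object corepresents the nerve of
$\iota_1$, so that
\begin{equation}\label{eq:end}
\Op^n_1(K)\simeq\lim_{\psi\colon[q]\to[p]}\Map([q],(X^p)^K).
\end{equation}
The limit is over the twisted arrow category $\Tw(\Delta)$, in which morphisms
go from $\psi$ to $\chi\psi\chi'$. We will compute it using the following
lemma.

\begin{lemma}\label{lem:tw}
Suppose $M\colon\Tw(\Delta)\to\Spc$ inverts the morphisms $\psi\to\psi\chi'$
with $\chi'$ active and the morphisms $\psi\to\chi\psi$ with $\chi$ inert. Then
$\lim M\to M(\id_{[1]})$ is an equivalence.
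\end{lemma}
\begin{proof}
Let $\mathcal{P}$ be the category of pairs $([p],I)$ with $I$ a non-empty
subinterval of $[p]$. A morphism $([p],I)\to([p'],I')$ is a map
$\chi\colon[p]\to[p']$ such that $I'$ lies in the interval spanned by
$\chi(I)$. Sending $\psi$ to the interval spanned by its image defines a map
$\Tw(\Delta)\to\mathcal{P}$ of cocartesian fibrations over $\Delta$. On each
fibre it has a fully faithful adjoint, given by the inert maps, and is the
localization at the active maps $\chi'$. It is therefore itself the
localization at these maps \cite[Proposition 2.1.4]{Hin}.

The pairs $([p],[p])$ span a full subcategory of $\mathcal{P}$, which is the
category $\Delta^{\mathrm{act}}$ of active maps. It is reflective, with unit
$([p],I)\to(I,I)$ given by the unique monotone retraction of $[p]$ onto $I$.
This unit has an inert section, so $M$ inverts it. Thus $M$ factors through a
localization $\Tw(\Delta)\to\Delta^{\mathrm{act}}$. Restriction along a
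localization preserves limits, and $[1]$ is initial in $\Delta^{\mathrm{act}}$.
\end{proof}

\begin{observation}\label{obs:chains}
Let $K$ be an $(n-1)$-category, and write $a\mapsto\bar a$ for the canonical
functor $\fB_{n-1}^K\to\fB_n^K$. Denote the generators of $X^p$ by
$f_r\colon x_{r-1}\to x_r$. By duality, $X^p$ is obtained from
$\fB_n^{\times(p+1)}$ by adjoining morphisms $\one\to x_{r-1}^\vee\otimes x_r$.

Let $Y=(Y_r)$ and $Y'=(Y'_r)$ be objects of $(\fB_n^K)^{\times(p+1)}$.
Proposition \ref{propn:normal} and duality in $\fB_n^K$ identify the space of
morphisms $Y\to Y'$ in $(X^p)^K$ with the space of tuples
\[ a_1,\dots,a_p\in\fB_{n-1}^K,\qquad
   v_r\colon Y_r\otimes\bar a_r\to Y'_r\otimes\bar a_{r+1}
   \text{ in }\fB_n^K\quad(0\le r\le p), \]
where $\bar a_0=\bar a_{p+1}=\one$. Each $\sigma(a)$ is a symmetric monoidal
functor, and so commutes with duality. Hence if $Y$ is concentrated at $0$ and
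$Y'$ at $p$, such a tuple corresponds to the composite
\[ v_p\circ(f_p)_{a_p}\circ v_{p-1}\circ\dots\circ(f_1)_{a_1}\circ v_0, \]
and likewise for any subinterval of $[p]$.
\end{observation}

\begin{lemma}\label{lem:nojunk}
Let $\alpha\in\Op^n_1(K)$ and $a=\rho\alpha$. There are equivalences
$v_0\colon\alpha(\pt)\to\bar a$ and $v_1\colon\bar a\to\alpha(\pt)$ in
$\fB_n^K$ such that $\alpha(f)\simeq v_1f_av_0$ for every morphism $f$ in every
$D\in\Rig_n$.
\end{lemma}
\begin{proof}
By \ref{obs:chains} the universal morphism $f\in X^1$ satisfies such a formula,
for some morphisms $v_0,v_1$ and some $a$. Mapping to the cofibre $B\fB_{n-1}$
shows that $a=\rho\alpha$. Since $\alpha$ preserves identities, $v_1v_0$ is
invertible. Since it preserves composition, we have in $(X^2)^K$ an equivalence
\[ v_1(f_2)_a(v_0v_1)(f_1)_av_0\simeq v_1(f_2)_a(f_1)_av_0. \]
Comparing the middle morphisms of the corresponding tuples, we see that
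$v_0v_1$ is invertible too.
\end{proof}

\begin{lemma}\label{lem:components}
Fix $a\colon K\to\fB_{n-1}$. For $\psi\colon[q]\to[p]$, let $M_a(\psi)$ be the
component of $\Map([q],(X^p)^K)$ that contains $\sigma(a)\circ\psi$. Then $M_a$
satisfies the hypotheses of Lemma \ref{lem:tw}, and $M_a(\id_{[1]})$ projects
by an equivalence to the component of $a$ in $\Map(K,\fB_{n-1})$.
\end{lemma}
\begin{proof}
Put $U=\Map(K,\fB_{n-1})$ and $U'=\Map(K,\fB_n)$. The functor $(-)^K$ preserves
monomorphisms. So by Lemma \ref{lem:unit} the components of the units in $U$
and $U'$ are contractible, and by Corollary \ref{cor:mono} the space
$(U')^{\times(p+1)}$ is a union of components of the core of $(X^p)^K$. In
particular, if $\psi$ is constant then $M_a(\psi)$ is the component of $\bar a$
in $U'$.

Next let $q=1$, with $\psi(0)=l<m=\psi(1)$, and use the coordinates of
\ref{obs:chains}. On $M_a(\psi)$ all the $v_r$ are invertible. The coordinates
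$Y_r$ for $r\ne l$, $Y'_r$ for $r\ne m$, and $a_r$ for $r\le l$ or $r>m$ lie in
the contractible components of the units. What remains is a chain of
equivalences
\[ Y_l\simeq\bar a_{l+1}\simeq\dots\simeq\bar a_m\simeq Y'_m. \]
Hence $M_a(\psi)$ is the component of $(a,\dots,a)$ in the $(m-l)$-fold
pullback $U\times_{U'}\dots\times_{U'}U$.

Composition of morphisms concatenates such chains. By the Segal condition, the
same description therefore holds for every $q$, with $l=\psi(0)$ and
$m=\psi(q)$. Precomposition with an active map and postcomposition with an
inert map act as the identity in this description.
\end{proof}

\begin{propn}\label{propn:onecore}
The map $\rho\colon\Op^n_1(K)\to\Map(K,\fB_{n-1})$ is an equivalence.
\end{propn}
\begin{proof}
If $\rho\alpha\simeq a$, then by Lemma \ref{lem:nojunk} the functors $\alpha$
and $\sigma(a)$ take the universal chain $[p]\to X^p$ to equivalent chains.
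Under \eqref{eq:end}, the preimage of the component of $a$ is therefore
$\lim M_a$. Now apply Lemmas \ref{lem:tw} and \ref{lem:components}.
\end{proof}

\subsection{The general case}\label{sec:induction}

\begin{propn}\label{propn:induction}
For $2\le k<\omega$, the map $\rho\colon\Op^n_k(K)\to\Op^{n-1}_{k-1}(K)$ is an
equivalence.
\end{propn}
\begin{proof}
Since $\rho$ has the section $\sigma$, it suffices to find a retraction. Let
$\alpha\in\Op^n_k(K)$ and $D\in\Rig_n$, and form $D\to D^+\to BA$ with
$S=D^\simeq$. Then $\alpha$ gives a morphism between the sequences underlying
the $k$-cones of Proposition \ref{propn:exact} for $*$ and for $K$.

We claim that it preserves the distinguished components. Lemma
\ref{lem:nojunk}, applied to the restriction of $\alpha$ to $1$-cores, shows
that $\alpha$ takes the pair $(x,i_x)$ for $x\in S$ to a distinguished pair.
Every distinguished pair in the source is a tensor product of such pairs and
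their duals in the lax arrow category. Since $k\ge2$, the symmetric monoidal
functor $\alpha$ preserves these duals. The distinguished pairs in the target
are closed under tensor products and duals, since $i$ is symmetric monoidal.
This proves the claim.

Preserving components is a property, so we obtain a morphism of exact $k$-cones
that is natural in both $D$ and $\alpha$. The induced map of fibred morphisms
is $(\rho\alpha)_{\Psi(D)}$. By Proposition \ref{propn:reconstruct},
$\alpha_D$ is therefore naturally equivalent to the composite
\[ \iota_kD\simeq R(\iota_{k-1}\Psi(D))
   \xrightarrow{R(\beta_{\Psi(D)})}
   R(\iota_{k-1}(\Psi(D)^K))\to\iota_k(D^K) \]
for $\beta=\rho\alpha$. As $\rho$ is surjective on components,
$\beta_{\Psi(D)}$ is a map of fibred morphisms for every
$\beta\in\Op^{n-1}_{k-1}(K)$. So this formula defines the required retraction.
\end{proof}

\begin{thm}\label{thm:operations}
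For $0\le k\le n\le\omega$ and an $(n-k)$-category $K$, there is a natural
equivalence
\[ \Op^n_k(K)\simeq\Map(K,\fB_{n-k}). \]
For finite $k$ it is given by $\rho^k$, and for $k=\omega$ by evaluation at
$\pt\in\fB_\omega$.
\end{thm}
\begin{proof}
For finite $k$, combine Propositions \ref{propn:onecore} and
\ref{propn:induction}; the inverse equivalence is $\sigma^k$. The space
$\Op^\omega_\omega(K)$ is the limit of the spaces $\Op^\omega_k(K)$ along
restriction to smaller cores. By construction $\sigma$ commutes with these
restrictions, and $\sigma(a)$ restricts to $a$ on $0$-cores, since
$D^\da_0=D$. Hence $\sigma^{k+1}$ restricts to $\sigma^k$, and all maps in the
tower are equivalences.
\end{proof}

For $K=*$ these equivalences respect composition of operations, so we get:

\begin{cor}\label{cor:core}
The automorphism group of the functor $\iota_k\colon\Rig_n\to\Cat_k$ is
$H_{n-k}$. For finite $n$, the space of natural functors $D^{\times m}\to D$ is
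$(\Fin^\simeq)^{\times m}$, with $(S_1,\dots,S_m)$ acting by
$x_1^{\otimes S_1}\otimes\dots\otimes x_m^{\otimes S_m}$.
\end{cor}
\begin{proof}
Only the case $m>1$ remains. It follows from \ref{obs:basic}(3), because
$D^{\times m}$ is also a coproduct.
\end{proof}

\section{Autoequivalences}

Theorem \ref{thm:operations} computes the automorphisms of the identity functor
of $\Rig_n$. To prove Theorems \ref{thmB} and \ref{thmC} we must also classify
autoequivalences up to equivalence. We show that they preserve the free object
in \S\ref{sec:freeobject} and the free morphism in \S\ref{sec:freemorphism},
and deduce unicity in \S\ref{sec:unicity}. Categorical spectra are treated in
\S\ref{sec:stable}.

\subsection{The free object}\label{sec:freeobject}

\begin{observation}\label{obs:invariant}
Two notions are visibly invariant under autoequivalences of $\Rig_n$.
\begin{enumerate}
\item A \emph{strong epimorphism} is a map that is left orthogonal to all
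monomorphisms. Any map that is surjective on equivalence classes of cells is
one. Conversely, a strong epimorphism is essentially surjective, since the full
subcategory on its image is a subobject.
\item An object $D$ is \emph{grouplike} if the shear map of $D\times D$ is
invertible. Then every cell has an inverse for the tensor product, and hence
for composition. So the grouplike objects are the connective spectra, and the
$0$-truncated ones among them are the abelian groups.
\end{enumerate}
\end{observation}

\begin{propn}\label{propn:freeobject}
Let $0\le n\le\omega$. Every autoequivalence $g$ of $\Rig_n$ satisfies
$g\fB_n\simeq\fB_n$.
\end{propn}
\begin{proof}
Every strong epimorphism onto $\fB_n$ has a section, and $\fB_n$ has a non-zero
map to an abelian group. The same therefore holds for $P=g\fB_n$; let $\chi$ be
such a map. Let $Z$ be a coproduct of objects $F_n(C_k)$, one for each
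equivalence class of cells of $P$. The map $r\colon Z\to P$ has a section $s$,
and we put $e=sr$.

By a \emph{letter} we mean an object of one of the $C_k$, or its dual if
$n\ge1$. Every object of $Z$ is a tensor product of letters. Their number is
well defined, as we see by collapsing all cells to $\pt\in\fB_n$, and we call
it the length. Call a letter $y$ \emph{charged} if $\chi r(y)\ne0$. Charged
letters exist, and within each summand of $Z$ either all letters are charged or
none are.

Choose a charged letter $y$ for which $e(y)=y_1\otimes\dots\otimes y_m$ has
minimal length. As $re\simeq r$, some $y_l$ is charged, say $y_1$. Since
$e(y)\simeq e(y_1)\otimes\dots\otimes e(y_m)$, minimality forces
$e(y_l)\simeq\one$ for $l>1$. These letters are then not charged, so they do
not lie in the summand of $y_1$. The map $Z\to\fB_n$ that collapses this
summand to $\pt$ and is trivial on the others thus sends $e(y)$ to $\pt$ or
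$\pt^\vee$. Hence $\fB_n$ is a retract of $g\fB_n$.

Applying this to $g^{-1}$, we find that $g\fB_n$ is also a retract of $\fB_n$.
It is non-zero, and the only idempotents in $\pi_0\End(\fB_n)$ are $0$ and $1$.
So $g\fB_n\simeq\fB_n$.
\end{proof}

\begin{cor}\label{cor:restrict}
For $n\ge1$, every autoequivalence $g$ of $\Rig_n$ preserves cores and
connected objects. It thus induces an autoequivalence $g'$ of $\Rig_{n-1}$ with
$gB\simeq Bg'$ and $\Omega g\simeq g'\Omega$. \qed
\end{cor}

\subsection{The free morphism}\label{sec:freemorphism}

Fix $n\ge1$ and an autoequivalence $g$ of $\Rig_n$, and abbreviate $\fB_n$ to
$\fB$. We choose equivalences $g\fB\simeq\fB$ and
$g'\fB_{n-1}\simeq\fB_{n-1}$. By a \emph{scalar} of $D$ we mean an equivalence
class of morphisms $\one\to\one$, or equivalently of maps $B\fB_{n-1}\to D$.
Our choices identify the scalars of $gD$ with those of $D$, naturally in $D$.

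\begin{notation}
Let $j\colon\fB\to\fC$ freely adjoin a morphism $i\colon\one\to\pt$, and let
$\bar\jmath\colon\fB\to\bar\fC$ freely adjoin a morphism
$\bar\imath\colon\pt\to\one$. By duality, these are equivalent arrows in
$\Rig_n$. Put $P=g\fC$ and $\bar P=g\bar\fC$, both regarded as objects under
$\fB$.

All four of these objects have cofibre $B\fB_{n-1}$ under $\fB$. The
\emph{degree} of a $1$-morphism is the number of points of its image there.
\end{notation}

\begin{lemma}\label{lem:P}
The following hold for $P$, and likewise for $\bar P$.
\begin{enumerate}
\item The map $\fB\to P$ is an equivalence on cores, every $1$-morphism of
degree $0$ comes from $\fB$, and there is no scalar of degree $1$.
\item Under $\fB$, the object $P$ is a retract of an object $Z$ obtained from
$\fB$ by freely attaching first $1$-morphisms out of the unit, whose images in
$P$ have positive degree, and then cells of dimension at least $2$.
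\end{enumerate}
\end{lemma}
\begin{proof}
The map $j$ is an equivalence on cores and is the fibre of its cofibre, by
\ref{cor:mono} and \ref{propn:normal}. A scalar of $\fC$ has the form
$u\circ i_a$ with $u\colon\phi(a)\to\one$ in $\fB$, so its degree is even. All
of this is preserved by $g$, which proves (1).

For (2), call a strong epimorphism $E\to E'$ a \emph{cover} if it has connected
fibres on cores. This notion is invariant under $g$. Covers are $1$-surjective.
Indeed, since the fibres are connected, the $1$-morphisms in the image contain
the equivalences and are closed under composition. They are also closed under
tensor products and adjoints, so they span a locally full rigid subcategory,
which must be all of $E'$. Using connectedness once more, we can prescribe the
endpoints of a lift. In particular, any cover of $\fC$ under $\fB$ has a
section under $\fB$, and so the same holds for $P$.

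Now attach to $\fB$ one generator for each class of morphisms $\one\to Y$ of
positive degree in $P$. By (1) and duality, the resulting map to $P$ is
$1$-surjective. Then attach higher cells to obtain a map $Z\to P$ that is
surjective on all cells. The map $\fB^\simeq\to Z^\simeq$ is surjective on
components, and is a section of $Z^\simeq\to P^\simeq$. Hence $Z\to P$ is a
cover, and it has a section.
\end{proof}

The difficulty is that the generators of $P$ might a priori have targets with
many points. We rule this out by looking at a single scalar.

\begin{propn}\label{propn:freemorphism}
The arrows $g(j)$ and $j$ of $\Rig_n$ are equivalent.
\end{propn}
\begin{proof}
Let $Q=\fC\amalg_\fB\bar\fC$, and let $I$ be its scalar $\bar\imath\circ i$, of
bidegree $(1,1)$. By \ref{propn:normal} and \ref{lem:diagrams}, any scalar of
$Q$ of this bidegree is a labelled interval together with some circles. The
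number of circles is an invariant, as we see by mapping $Q$ to cospans of
finite sets with $i$ and $\bar\imath$ sent to a point. For $I$ it is zero.

\emph{Step 1: a minimal factorization.} We may also regard $I$ as a scalar of
$gQ=P\amalg_\fB\bar P$, again of bidegree $(1,1)$. The core of $gQ$ is
$\fB^\simeq$. Its $1$-morphisms are generated under composition and tensor
product by those of $P$ and $\bar P$, since these span a rigid subobject. By
Lemma \ref{lem:P}(1) and duality we can therefore write
\[ I=\bar\beta\circ\beta, \]
with $\beta\colon\one\to Y$ in $P$ and $\bar\beta\colon Y\to\one$ in $\bar P$
both of degree $1$. Choose such a factorization for which the number $m$ of
points of $Y$ is minimal. As $P$ has no scalar of degree $1$, we have $m\ge1$.

Let $s\colon P\to Z$ and $\bar s\colon\bar P\to\bar Z$ be the sections from
Lemma \ref{lem:P}(2). By \ref{obs:surj} and \ref{propn:normal} we have
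$s(\beta)\simeq w\circ b$, where $w$ is a morphism of $\fB$ and $b$ is a single
generator or its dual in the lax arrow category. Represent $w$ by a labelled
$1$-manifold. If it had an arc with both ends in $Y$, then $w$, and hence
$\beta$, would factor through an object with $m-2$ points, contradicting
minimality. So $w$ joins every point of $Y$ to the target of $b$. The same
holds for $\bar s(\bar\beta)$.

\emph{Step 2: we have $m=1$.} For an object $D$ under $\fB$, put
$D[\tau]=D\amalg_\fB F_n(S^1)$. As $F_n(S^1)$ is the colimit of the constant
diagram on $S^1$ with value $\fB$, we have $g(Q[\tau])\simeq(gQ)[\tau]$. This
is compatible with the retraction $Q[\tau]\to Q$ and with the map to the
cofibre $Q[\tau]/Q$, which is free on an automorphism $\tau$ of the unit.

Suppose $m\ge2$. Let $\gamma$ be an automorphism of $Y$ that acts on each of
the first two points by $\tau^{\pm1}$ or its dual, and on the others by the
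identity. We choose the signs so that $\gamma$ becomes trivial in the cofibre.
The scalar $I'=\bar\beta\gamma\beta$ of $(gQ)[\tau]$ then maps to $I$ under the
retraction, and becomes trivial in the cofibre. The same is true of the
corresponding scalar of $Q[\tau]$. The first property implies that the latter
is an interval with a label $\theta^l\tau^{l'}$ and no circles, and the second
that $l'=0$. So it comes from $Q$, and equals $I$. Hence $I'=I$ in
$(gQ)[\tau]$.

Now map $(Z\amalg_\fB\bar Z)[\tau]$ to iterated spans of countable sets, as
follows. We send $\pt$ to the set $\ZZ$ and $\tau$ to translation by $1$. Each
generating $1$-morphism goes to the span $*\leftarrow*\to\ZZ^{l}$ that picks
out the origin, and each higher generator to the empty span. The automorphism
$\theta$ goes to the identity, since it commutes with all bijections of $\ZZ$.
By Step 1, $s(\beta)$ and $\bar s(\bar\beta)$ go to non-empty spans supported
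at the origin of $\ZZ^m$, whereas $\gamma$ goes to a non-zero translation. Thus
$I$ goes to a non-empty set and $I'$ to the empty set. This is a contradiction.

\emph{Step 3: conclusion.} Since $Y$ is $\pt$ or $\pt^\vee$, it determines an
equivalence $\fB\to g\fB$. The morphisms $\beta$ and $\bar\beta$ extend this to
maps of arrows $j\to g(j)$ and $\bar\jmath\to g(\bar\jmath)$, whose pushout
$Q\to gQ$ preserves $I$. Making the same construction for $g^{-1}$, with the
inverse identification of scalars, and applying $g$, we get maps in the other
direction that also preserve $I$.

It therefore suffices to consider endomorphisms of $j$ and $\bar\jmath$ that
extend the same automorphism of $\fB$ and together preserve $I$, and to show
that the first is invertible. It sends $i$ to a morphism $u\circ i_a$.
Comparing bidegrees shows that $a$ has a single point. As $I$ has no circles,
$u$ is a single labelled arc, and so is invertible. Thus, up to equivalence,
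$i$ is sent either to itself or to its dual in the lax arrow category. In both
cases the square of our endomorphism is homotopic to the identity.
\end{proof}

\subsection{Unicity}\label{sec:unicity}

\begin{propn}\label{propn:gcore}
Let $g$ be an autoequivalence of $\Rig_n$, and let $k\le n$ be finite. Then
$\iota_kg\simeq\iota_k$ as functors $\Rig_n\to\Rig_k$.
\end{propn}
\begin{proof}
By \ref{obs:basic}(3) we may ignore the monoidal structures. We use induction
on $k$, for all $n$ and $g$ at once. The case $k=0$ is Proposition
\ref{propn:freeobject}. For $k\ge1$, choose an equivalence $g(j)\simeq j$,
which includes an equivalence $g\fB\simeq\fB$.

For $k=1$ we must show that the cosimplicial objects $gX^\bullet$ and
$X^\bullet$ are equivalent. The object $X^1$ is the pushout of $j$ along the
map $\fB\to\fB\times\fB$ given by $(\pt^\vee,\pt)$. This map is preserved by
$g$ up to homotopy, since the semiring $\mathbb{N}[\ZZ/2]$ has no non-trivial
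automorphisms. So $gX^1\simeq X^1$ under $\fB\times\fB$, and by taking pushouts
$gX^p\simeq X^p$ for all $p$.

Transporting the cosimplicial structure gives a second natural composition law
$f'*f$ on $1$-morphisms, with some unit $e\colon\pt\to\pt$. By \ref{obs:chains}
it has the form
\[ f'*f\simeq v_2f'_{a'}v_1f_av_0. \]
Comparing tuples in the two unit laws shows that $a\simeq a'\simeq\pt$, and
that $v_0$, $v_2ev_1$, $v_2$ and $v_1ev_0$ are invertible. So $e$ and all $v_r$
are invertible. After changing the equivalence $gX^1\simeq X^1$ by composition
with $e$, we may assume that $e=\id$. The law $f'*\id\simeq f'$ then gives
$v_2f'v_1\simeq f'v_0^{-1}$, so that $f'*f\simeq f'v_0^{-1}fv_0$. The law
$\id*f\simeq f$ now gives $f'*f\simeq f'f$.

Thus $gX^\bullet$ and $X^\bullet$ are isomorphic as diagrams in the homotopy
category. The space of equivalences lifting this isomorphism is the limit over
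$\Tw(\Delta)$ of the functor that takes $\psi$ to the component of $X(\psi)$ in
$\Map(X^q,gX^p)\simeq\Map(X^q,X^p)$. In the homotopy category of spaces this
functor is isomorphic to $M_\pt$ from Lemma \ref{lem:components}, for $K=*$. It
therefore satisfies the hypotheses of Lemma \ref{lem:tw}, and its limit is
non-empty.

Now let $k\ge2$. For $S=D^\simeq=\Map(\fB,D)$, the sequence $D\to D^+\to BA$ is
built from $D$ and $j$ by colimits. The equivalence $g(j)\simeq j$ thus gives a
natural equivalence $\Psi g\simeq g'\Psi$. Using Corollary
\ref{cor:reconstruct} and the inductive hypothesis for $g'$, we get
\[ \iota_kg\simeq R\,\iota_{k-1}\Psi g\simeq R\,\iota_{k-1}g'\Psi
   \simeq R\,\iota_{k-1}\Psi\simeq\iota_k. \qedhere \]
\end{proof}

\begin{thm}\label{thm:unicity}
For finite $n$ the space $\Aut(\Rig_n)$ is contractible. For $n=\omega$,
evaluation at $\fB_\omega$ gives an equivalence
$\Aut(\Rig_\omega)\simeq BH_\omega$, and the map $g\mapsto g'$ from this space
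to itself is an equivalence.
\end{thm}
\begin{proof}
For finite $n$, Proposition \ref{propn:gcore} with $k=n$ shows that
$\Aut(\Rig_n)$ is connected. By Corollary \ref{cor:core} its loop space is
$H_0\simeq*$.

For $n=\omega$, the space of equivalences $g\simeq\id$ is the limit over $k$ of
the spaces of equivalences $\iota_kg\simeq\iota_k$. These are non-empty by
Proposition \ref{propn:gcore}, so they are torsors for the groups
$\Aut(\iota_k)$. We saw in the proof of Theorem \ref{thm:operations} that the
restriction maps between these groups are equivalences. Hence the limit is
non-empty, and $\Aut(\Rig_\omega)$ is connected. On loop spaces, evaluation at
$\fB_\omega$ is an equivalence by Theorem \ref{thm:operations}, and
$g\mapsto g'$ is the limit of the equivalences $\rho$.
\end{proof}

\begin{cor}\label{cor:trivial}
Let $n$ be finite. Every action of a group $\Gamma$ in spaces on $\Rig_n$ has a
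contractible space of trivializations. In particular, the $2^n$ opposites of a
rigid $n$-category are coherently and uniquely naturally equivalent. Moreover,
making the functor $D\mapsto D^\simeq$ invariant under the action is the same
as giving a homomorphism $\Gamma\to H_n$.
\end{cor}
\begin{proof}
An action is a pointed map $B\Gamma\to B\Aut(\Rig_n)\simeq*$. Invariance data
for the core functor are homotopy fixed point data for the object $\fB_n$ that
corepresents it. For the trivial action, these amount to an action of $\Gamma$
on $\fB_n$.
\end{proof}

\subsection{Categorical spectra}\label{sec:stable}

\begin{notation}
We have
\[ \CSp=\lim\bigl(\cdots\xrightarrow{\Omega}\Rig_\omega
   \xrightarrow{\Omega}\Rig_\omega\bigr), \]
which is a full subcategory of the corresponding limit of pointed
$\omega$-categories \cite{Mas}. We write its objects as $X=(X_t)$ with
$X_t\simeq\Omega X_{t+1}$, and the shift as $(\Sigma X)_t=X_{t+1}$. We call $X$
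\emph{connective} if $X_t$ is connected for all $t>0$. The connective objects
form a copy of $\Rig_\omega$, and we let $\mathbb{S}$ be the one corresponding
to $\fB_\omega$. As in \ref{obs:invariant}, the grouplike objects of $\CSp$
form the $\infty$-category $\Sp$ of spectra. The inclusion of $\Sp$ has a right
adjoint $X\mapsto X^\times$, which keeps the invertible objects in each
$X_t^\simeq$.
\end{notation}

\begin{lemma}\label{lem:connective}
An object $X\in\CSp$ is connective if and only if the following hold:
\begin{enumerate}
\item The spectrum $X^\times$ is connective.
\item For every map $Z\to X$ with fibre $Z'$, and every spectrum $Y$ with
homotopy concentrated in negative degrees, a map $Z\to Y$ is null if its
restriction to $Z'$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $X$ is connective. Then (1) is clear. For $t>0$ the functor $*\to X_t$
is $(t-1)$-surjective, and hence so is $Z'_t\to Z_t$. Since $Y_t$ is a
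$(t-1)$-truncated space, its diagonal is right orthogonal to such functors.
Restriction of maps to $Y_t$ from $Z_t$ to $Z'_t$ is therefore a monomorphism,
and (2) follows by passing to the limit.

Conversely, suppose that for some $t>0$ there is a non-invertible object
$x\in X_t$. It is classified by a map $Z=\Sigma^{-t}\mathbb{S}\to X$. The cells
of $Z$ in the degree of the generator are the objects of $\fB_\omega$, and of
these only the unit becomes invertible in $X$. So $Z'\to Z$ factors through the
subobject corresponding to the full subcategory of $\fB_\omega$ on the unit.
The signed count of points defines a map $Z\to\Sigma^{-t}H\ZZ$ that is null on
this subobject but not on $Z$, contradicting (2). Hence (2) implies that all
objects of $X_t$ are invertible for $t>0$, and then (1) implies that $X_t$ is
connected.
\end{proof}

\begin{thm}\label{thm:stable}
Every autoequivalence of $\CSp$ is equivalent to a unique power of $\Sigma$.
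Evaluation at $\mathbb{S}$ gives an equivalence
\[ \Aut(\CSp)\simeq\coprod_{m\in\ZZ}B\Aut(\Sigma^m\mathbb{S})
   \simeq\ZZ\times BH_\omega. \]
\end{thm}
\begin{proof}
An autoequivalence $g$ preserves grouplike objects, so it restricts to an
autoequivalence of $\Sp$. The latter is the tensor product with an invertible
spectrum, and so is a shift by a unique integer, which we call the degree of
$g$. As $\Sigma$ has degree $1$, it suffices to consider autoequivalences of
degree $0$.

By Lemma \ref{lem:connective} and its shifts, these preserve the subcategory of
$t$-fold desuspensions of connective objects, for every $t$. Each of these
subcategories is a copy of $\Rig_\omega$, the inclusions between them are given
by $B$, and $\CSp$ is their colimit among presentable $\infty$-categories. The
space of autoequivalences of degree $0$ is therefore the limit of the tower
\[ \cdots\to\Aut(\Rig_\omega)\xrightarrow{g\mapsto g'}\Aut(\Rig_\omega), \]
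which is $BH_\omega$ by Theorem \ref{thm:unicity}.
\end{proof}

\begin{cor}\label{cor:pic}
For any monoidal structure on $\CSp$ with unit $\mathbb{S}$, in particular that
of \cite[Theorem D]{Mas}, the invertible objects are the shifts of
$\mathbb{S}$, and $\Pic(\CSp)\simeq\ZZ\times BH_\omega$, provided that
$\Sigma\mathbb{S}$ is invertible.
\end{cor}
\begin{proof}
If $X$ is invertible, then $X\otimes-$ is an autoequivalence, so $X$ is a shift
of $\mathbb{S}$ by Theorem \ref{thm:stable}. The degree of $X\otimes-$ defines
a homomorphism $\pi_0\Pic(\CSp)\to\ZZ$, which is surjective when
$\Sigma\mathbb{S}$ is invertible. For Masuda's tensor product this holds by
construction \cite[Theorem A]{Mas}.
\end{proof}

\begin{remark}
The colimit of the categories $\fB_n$ has all adjoints, so it is $\fB_\omega$,
and $H_\omega$ is the colimit of the groups $H_n$. Assuming the cobordism
hypothesis and \cite[Remark 2.4.30]{Lur}, this gives $H_\omega\simeq\PL$.
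Restriction to spectra then becomes a map from $\ZZ\times B\PL$ to $\Pic(\Sp)$.
On loop spaces it is the action of $H_\omega$ on the group completion of
$\fB_\omega$, whose restriction to the orthogonal group is the
$J$-homomorphism; see \cite{Lur,DS}.
\end{remark}

\end{document}
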